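# Finite propagation speed and the classification of local singular perturbations of the Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurasov and Posilicano proved that a Laplacian in $\mathbb R^3$ with finitely many point interactions has finite propagation speed exactly when its boundary conditions are local. They raised the problem of what locality means when the singular set is a curve or a fractal. We classify all semibounded extensions with finite speed, for every compact singular set of zero capacity. They correspond bijectively to the finite positive measures on the set, and they are exactly the uniformly semibounded limits of local point interactions. In particular, finite speed forces time-reversal invariance and a positive heat kernel. For arbitrary open sets in any dimension, we show that finite speed is equivalent to unit speed and to the IMS localization formula. For purely unrectifiable singular sets it is equivalent to locality of the quadratic form, while this equivalence fails on every rectifiable arc in $\mathbb R^3$.

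## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be open. An *extension* will mean a self-adjoint extension $A$ of $-\Delta|_{C_c^\infty(\Omega)}$ in $L^2(\Omega)$ that is bounded below. Its closed form is $q$, and $q[u]=q(u,u)$. We say that $A$ has *speed at most $v$* if
$$(\cos(t\sqrt A)u,w)=0\quad\text{whenever }\operatorname{dist}(\operatorname{supp}u,\operatorname{supp}w)>v|t|.$$
We call $A$ *causal* if this holds for some finite $v$. When a compact null set $M$ is given, $\Omega=\mathbb R^d\setminus M$.

### Previous results

For a finite set $M=\{y_j\}\subset\mathbb R^3$, functions in $D(A)$ have expansions $u=u_j^s/(4\pi|x-y_j|)+u_j^r+o(1)$. A *local point interaction* is given by conditions $u^r_j=\alpha_ju^s_j$ with $\alpha_j\in\mathbb R\cup\{\infty\}$. Kurasov and Posilicano [KP] proved that these are exactly the extensions with finite speed, which they express through diameters of supports. They pointed out that the meaning of locality is unclear when $M$ is a low-dimensional manifold or has Hausdorff dimension between $0$ and $2$, and they proposed finite speed as a guide.

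Later work gives sufficient conditions for finite speed on metric graphs [KPS] and for first-order systems [MM, L, SW]. Finite speed is also known to be equivalent to Davies–Gaffney heat estimates [Si, CS]. That criterion does not identify the boundary conditions.

Particular singular perturbations on curves and fractals have been constructed by energy forms [AHS], renormalization [T] and Krein formulas [P]. Limits of many point interactions have been computed in particular scaling regimes; see [CCF]. We know of no earlier classification of the causal extensions for any curve or fractal.

### The classification

Let $M\subset\mathbb R^3$ be compact and *polar*, which means that $C_c^\infty(\Omega)$ is dense in $H^1=H^1(\mathbb R^3)$. Every compact set of $\sigma$-finite length is polar. Fix $\kappa>0$ and let $G(x)=e^{-\kappa|x|}/(4\pi|x|)$. We also write $G$ for convolution with this kernel.

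For a finite positive measure $\mu$ on $M$, put
$$\mathcal E_\mu[g]=\int|g|^2d\mu+\frac12\iint_{x\ne y}G(x-y)|g(x)-g(y)|^2\,d\mu(x)\,d\mu(y),$$
and let $\mathcal F_\mu=\{g\in L^2(\mu):\mathcal E_\mu[g]<\infty\}$. Define $A_\mu$ by the form
$$q_\mu[u]+\kappa^2\|u\|^2=\|\nabla v\|^2+\kappa^2\|v\|^2+\mathcal E_\mu[g],\qquad u=v+G(g\mu),\quad v\in H^1,\ g\in\mathcal F_\mu .$$
The measure $\mu=0$ gives the free Laplacian.

**Theorem A.** *Let $M\subset\mathbb R^3$ be compact and polar.*

1. *The map $\mu\mapsto A_\mu$ is a bijection from the finite positive measures on $M$ onto the causal extensions with $\inf\operatorname{spec}A>-\kappa^2$.*
2. *It is a homeomorphism for weak convergence of measures and norm resolvent convergence. An extension is causal if and only if it is a norm resolvent limit of local point interactions with centres in $M$ and a common lower bound.*
3. *Put $h=1+G\mu$. Then $hC_c^\infty(\mathbb R^3)$ is a form core for $A_\mu$, and*
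$$q_\mu[h\varphi]=\int|\nabla\varphi|^2h^2-\kappa^2\int|\varphi|^2h(h-1).$$
*For $0<t\le1$, the kernel of $e^{-tA_\mu}$ is bounded above and below by expressions of the form*
$$C\,\frac{h(x)h(y)}{\int_{B(x,\sqrt t)}h^2}\;e^{-c|x-y|^2/t},\qquad C,c>0.$$

Since $\kappa$ is arbitrary, this describes every causal extension. The forms in part 3 are energy forms of the type introduced in [AHS]. The main new assertion is that there are no other causal extensions.

No regularity, reality or positivity is assumed. A priori the singular part of a function in $D(A)$ is the potential of a complex distribution in $H^{-2}$. Some thinness of $M$ is necessary: conjugating the free Laplacian by the function equal to $i$ inside a sphere and $1$ outside gives a causal extension that is not real.

### General singular sets

**Theorem B.** *For any open $\Omega\subset\mathbb R^d$ and any extension $A$, the following are equivalent.*

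- (a) *$A$ is causal.*
- (b) *$A$ has speed at most $1$.*
- (c) *For every real bounded Lipschitz function $f$ on $\mathbb R^d$, we have $fD(q)\subset D(q)$ and*
$$q[fu]=\operatorname{Re}q(f^2u,u)+\int|\nabla f|^2|u|^2,\qquad u\in D(q).\tag{IMS}$$
- (d) *The assertion in (c) holds for every real $f\in C_c^\infty(\mathbb R^d)$.*

Call $A$ *local* if bounded Lipschitz functions multiply $D(q)$ into itself, and $q(u,w)=0$ whenever $u,w\in D(q)$ have supports at positive distance. The first requirement is needed even for two points, since the coupled conditions $u_1^s=u_2^s$, $u_1^r+u_2^r=0$ satisfy the second.

A set is *purely unrectifiable* if it meets every rectifiable curve in a set of length zero. Examples are the Koch curve and all strongly separated self-similar Cantor sets.

**Theorem C.** *If $M\subset\mathbb R^d$ is compact and purely unrectifiable, then an extension is causal if and only if it is local. If a compact null set $M\subset\mathbb R^3$ contains a rectifiable arc, then there is a local extension that is not causal.*

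### Plan and notation

Section 2 proves Theorem B, and Sections 3–7 prove Theorem A. The main device is to apply (IMS) to the three components of the inversion $x/|x|^2$. In Sections 4 and 5 this gives a uniform vanishing estimate, which forces $A$ to be real. In Section 7 it gives positivity. Section 8 proves Theorem C.

Inner products and Hermitian forms are linear in the first argument. The distributional pairing $\langle\cdot,\cdot\rangle$ is bilinear.

## 2. Proof of Theorem B

For every extension, $H_0^1(\Omega)\subset D(q)$, the form $q$ is the Dirichlet integral on $H^1_0(\Omega)$, and
$$q(u,\varphi)=(u,-\Delta\varphi),\qquad u\in D(q),\ \varphi\in C_c^\infty(\Omega).\tag{2.1}$$
Let $A\ge-\kappa^2$. Write $C_t=\cos(t\sqrt A)$ and $\gamma_f[u]=q[fu]-\operatorname{Re}q(f^2u,u)$. The implications (b)⇒(a) and (c)⇒(d) are trivial.

**(a)⇒(c).** The bounded forms $q_t[u]=2t^{-2}((1-C_t)u,u)$, $0<t\le1$, have a common lower bound. By the spectral theorem, as $t\to0$ they converge to $q$ on $D(q)$ and to $+\infty$ elsewhere.

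Let $f$ have Lipschitz constant $\ell$, and let $u\in D(q)$. The distribution $a\otimes b\mapsto(C_ta(f)u,\bar b(f)u)$ on $\mathbb R^2$ has compact support. By causality, this support lies in $\{|x-y|\le\ell vt\}$. Hence $s\mapsto(C_te^{isf}u,e^{isf}u)$ has exponential type at most $\ell vt$. On $\mathbb R$ it is bounded by $\cosh(\kappa t)\|u\|^2$.

By Bernstein's inequality, $p_t(s)=q_t[e^{isf}u]$ therefore satisfies
$$|p_t''(s)|\le2\ell^2v^2\cosh(\kappa t)\|u\|^2.$$
Thus $p_t(1)+p_t(-1)$ stays bounded as $t\to0$, and $e^{\pm if}u\in D(q)$. Every real bounded Lipschitz function is a constant multiple of $\sin f$ for such an $f$. So these functions preserve $D(q)$.

Now $p_t''(0)\to2\gamma_f[u]$, which gives $|\gamma_f[u]|\le\ell^2v^2\|u\|^2$. The Hermitian form $\gamma_f$ is therefore continuous in $L^2$. It equals $\int|\nabla f|^2|u|^2$ on the dense subspace $C_c^\infty(\Omega)$, and hence on all of $D(q)$.

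**(d)⇒(b).** We use exponential weights and the Phragmén–Lindelöf principle, as in [Si, CS]. Formula (IMS) is unchanged when a constant is added to $f$.

Let $F,F'\in L^2$ have compact supports at distance greater than $r>0$. Choose a real $\psi\in C_c^\infty$ with $|\nabla\psi|\le1$, equal to $0$ on $\operatorname{supp}F$ and to $r$ on $\operatorname{supp}F'$. For large $\lambda$, put
$$u=(A+\lambda^2)^{-1}F,\qquad s=\sqrt{\lambda^2-\kappa^2-1},\qquad f=e^{s\psi}.$$
By (IMS), $(\lambda^2-\kappa^2)\|fu\|^2\le\|fu\|\|F\|+s^2\|fu\|^2$. Hence $\|fu\|\le\|F\|$ and
$$|((A+\lambda^2)^{-1}F,F')|\le e^{-r\sqrt{\lambda^2-\kappa^2-1}}\,\|F\|\|F'\|.\tag{2.2}$$

The Laplace transform of $y(t)=(C_tF,F')$ is $\lambda((A+\lambda^2)^{-1}F,F')$. Apply (2.2) with a slightly larger $r$. It shows that the entire function
$$z\mapsto\int_0^re^{z(r-t)}y(t)\,dt$$
is bounded on the positive axis. This function has exponential type and is bounded for $\operatorname{Re}z\le0$. By Phragmén–Lindelöf it is constant, and it tends to $0$ as $z\to-\infty$. So $y=0$ on $[0,r]$. ∎

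## 3. Boundary forms

In Sections 3–7, $M\subset\mathbb R^3$ is compact and polar. After a dilation, $\kappa=1$. Put $G_\lambda=(\lambda^2-\Delta)^{-1}$, so that $G=G_1$. Also put $G^a=G(\cdot-a)$, $Q_\lambda=q+\lambda^2$ and $Q=Q_1$.

A *boundary form* is a Hilbert space $(\mathcal D,\Gamma)$ of distributions supported in $M$, continuously embedded in $H^{-2}$. Boundary forms correspond bijectively to extensions with $\inf\operatorname{spec}A>-1$, by
$$D(q)=H^1\dotplus G\mathcal D,\qquad Q[v+G\sigma]=\|v\|_{H^1}^2+\Gamma[\sigma].\tag{3.1}$$
This is the Birman–Krein–Vishik correspondence. Indeed, by (2.1), the $Q$-orthogonal complement of $H^1$ consists of $L^2$ solutions of $(1-\Delta)u=0$ in $\Omega$. Conversely, no nonzero element of $H^{-1}$ is supported in $M$. So the sum in (3.1) is direct, and (3.1) defines a closed form satisfying (2.1).

We call $\sigma$ the *charge* of $v+G\sigma$. For $\lambda\ge1$, the same decomposition holds for $Q_\lambda$ and $G_\lambda$, with boundary form
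$$\Gamma_\lambda(\sigma,\rho)=Q_\lambda(G_\lambda\sigma,G\rho)=\Gamma(\sigma,\rho)+\langle\sigma,(G-G_\lambda)\bar\rho\rangle.\tag{3.2}$$
In particular, $\Gamma_\lambda[\sigma]$ is the minimum of $Q_\lambda$ over functions with charge $\sigma$.

For $\phi$ of class $H^2$ near $M$, define $T_\lambda\phi\in\mathcal D$ by
$$\Gamma_\lambda(\rho,T_\lambda\phi)=\langle\rho,\bar\phi\rangle\qquad(\rho\in\mathcal D),$$
and write $T=T_1$. Then
$$(A+\lambda^2)^{-1}=G_\lambda+G_\lambda T_\lambda G_\lambda.\tag{3.3}$$

For real $f\in C_c^\infty$, the commutator $fG-Gf$ maps $H^{-2}$ boundedly to $H^1$. Thus
$$J_f[\sigma]=\int|\nabla f|^2|G\sigma|^2-\|fG\sigma-G(f\sigma)\|_{H^1}^2$$
is continuous on $H^{-2}$. For $\sigma\in C_c^\infty$, expand the square and use (IMS) for the free Laplacian. This gives
$$J_f[\sigma]=\frac12\iint G(x-y)(f(x)-f(y))^2\,\sigma(x)\overline{\sigma(y)}.\tag{3.4}$$
The kernel is continuous and vanishes on the diagonal. By mollification, (3.4) holds for compactly supported measures. Mollification also shows that, for any compactly supported $\sigma\in H^{-2}$, the value $J_f[\sigma]$ depends only on $f$ near $\operatorname{supp}\sigma$, and is unchanged when a constant is added to $f$ there.

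**Lemma 1.** *$A$ is causal if and only if, for every real smooth $f$,*
$$f\mathcal D\subset\mathcal D\quad\text{and}\quad\Gamma[f\sigma]=\operatorname{Re}\Gamma(f^2\sigma,\sigma)+J_f[\sigma]\quad(\sigma\in\mathcal D).\tag{3.5}$$

*Proof.* We may take $f\in C_c^\infty$. If $u$ has charge $\sigma$, then $fu\in H^1+G(f\sigma)$. So $f$ preserves $D(q)$ exactly when it preserves $\mathcal D$, and it then acts boundedly by the closed graph theorem.

Consider the Hermitian form associated with $\gamma_f[u]-\int|\nabla f|^2|u|^2$. By (2.1), it vanishes if one argument is in $C_c^\infty(\Omega)$. By density, it vanishes if one argument is in $H^1$. So (IMS) need only be checked for $u=G\sigma$, where it is (3.5) by (3.1). Now apply Theorem B. ∎

We call a boundary form satisfying (3.5) causal. Put $\|f\|_\lambda=\|f\|_\infty+\lambda^{-1}\|\nabla f\|_\infty$.

**Lemma 2.** *If $A$ is causal and $\lambda'\ge\lambda\ge2$, then*
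$$Q_\lambda[fu]\le C\|f\|_\lambda^2\,Q_\lambda[u],\qquad\Gamma_\lambda[f\sigma]\le C\|f\|_\lambda^2\,\Gamma_\lambda[\sigma]\tag{3.6}$$
*for bounded Lipschitz $f$ and for $f\in C_c^\infty$, respectively. Moreover,*
$$\Gamma_{\lambda'}[\sigma]\le2(\lambda'/\lambda)\,\Gamma_\lambda[\sigma].\tag{3.7}$$

*Proof.* For (3.6) we may assume that $f$ is real and $\|f\|_\lambda=1/2$. Add (IMS) for $f$ and for $\sqrt{1-f^2}$, and use $Q_\lambda[u]\ge\frac34\lambda^2\|u\|^2$. This proves the first bound. The second follows by taking $u=G_\lambda\sigma$.

By (3.6), the map $k\mapsto e^{ik\cdot x}\sigma$ is smooth into $\mathcal D$. By (3.5), for every $e\in\mathbb R^3$,
$$(e\cdot\nabla_k)^2\,\Gamma[e^{ik\cdot x}\sigma]=2J_{e\cdot x}[e^{ik\cdot x}\sigma].\tag{3.8}$$
Let $m_\lambda(\eta)=(\lambda^2+|\eta|^2)^{-1}$. With the unitary Fourier transform, (3.4) gives
$$\mathcal K[\rho]:=2\sum_{j=1}^3J_{x_j}[\rho]=-\int\Delta m_1\,|\hat\rho|^2=\int\frac{6-2|\eta|^2}{(1+|\eta|^2)^3}\,|\hat\rho(\eta)|^2d\eta.\tag{3.9}$$
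Now consider
$$P(k,\lambda)=\Gamma_\lambda[e^{ik\cdot x}\sigma]=\Gamma[e^{ik\cdot x}\sigma]+\int(m_1-m_\lambda)(\eta+k)\,|\hat\sigma(\eta)|^2d\eta.$$
The function $m_\lambda(\eta)$ is harmonic in $(\eta,\lambda)\in\mathbb R^4\setminus\{0\}$. Hence, by (3.8) and (3.9), $P$ is a nonnegative harmonic function on the half-space $\lambda>1$.

Such a function is $c(\lambda-1)$ plus the Poisson integral of a positive measure [AG, Ch. 1]. So $P(0,\lambda)/(\lambda-1)$ is nonincreasing, which gives (3.7). ∎

## 4. A uniform vanishing estimate

The constants in the next lemma do not depend on the distance from $a$ to $M$.

**Lemma 3.** *There are $\delta,C>0$ with the following property. Let $A\ge-1$ be causal, and let $w\in D(A)$ with $F=(A+1)w\in C_c^\infty(\mathbb R^3)$. If $a\notin M$ and $w(a)=0$, then*
$$\|w\|_{L^2(B(a,r))}\le Cr^{2+\delta}(\|w\|_2+\|F\|_\infty),\qquad0<r\le1.$$

*Proof.* Take $a=0$ and write $B_r=B(0,r)$. For any $w\in D(A)$, real $f\in C_c^\infty$ and $\varphi\in H^1$, we have
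$$Q(fw,\varphi)=(fF,\varphi)+(w,2\nabla f\cdot\nabla\varphi+\varphi\Delta f).$$
This follows from (2.1) and density. Combining it with (IMS) and $Q[fw-\varphi]\ge0$ gives
$$2\operatorname{Re}(w,2\nabla f\cdot\nabla\varphi+\varphi\Delta f)\le\|\varphi\|_{H^1}^2+\int|\nabla f|^2|w|^2+\operatorname{Re}(F,f^2w-2f\varphi).\tag{4.1}$$

First suppose that $w\in D(A)$ vanishes near $0$, with $F$ only in $L^2$. Then $f$ may be singular at $0$ in (4.1). Put
$$Y(x)=\frac{x}{|x|^2},\qquad I(r)=\int_{B_r}\frac{|w|^2}{|x|^4}.$$
Define $W$ by $1_{B_r}w=|x|^{-1}W(Y)$, so that $\|W\|_2^2=I(r)$. Let
$$\Phi=2\nabla\Delta^{-1}W,\qquad\varphi_j=|x|^{-1}\Phi_j(Y).$$
The Kelvin transform is an isometry of $\dot H^1(\mathbb R^3)$. Together with Hardy's inequality, this gives
$$\sum_j\|\nabla\varphi_j\|^2=4I(r),\qquad\sum_j\|\varphi_j/|x|\|^2\le16I(r).$$
We have $\nabla Y_j\cdot\nabla Y_k=\delta_{jk}|x|^{-4}$ and $2\nabla Y_j\cdot\nabla|x|^{-1}+|x|^{-1}\Delta Y_j=0$. Therefore
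$$\sum_j(2\nabla Y_j\cdot\nabla\varphi_j+\varphi_j\Delta Y_j)=2|x|^{-5}(\operatorname{div}\Phi)(Y)=4|x|^{-4}\,1_{B_r}w.$$

Fix a cutoff $0\le\zeta\le1$ supported in $B_\varepsilon$, with $|x||\nabla\zeta|\le\varepsilon$, and equal to $1$ on some ball $B_{2r_1}$. For a small absolute constant $\varepsilon$, we have $\sum_j\|\zeta\varphi_j\|_{H^1}^2\le\frac92I(r)$.

Let $\chi\in C_c^\infty(B_2)$ be a cutoff equal to $1$ on $B_1$. For $r\le r_1$, apply (4.1) with $f=\chi(x/r)Y_j$ and $\varphi=\zeta\varphi_j$, and sum over $j$. On the annulus $B_{2r}\setminus B_r$ we have $|\nabla f|\le Cr^{-2}$ and $|\Delta f|\le Cr^{-3}$. Writing $H=I(2r)-I(r)$, we obtain
$$8I(r)\le\tfrac92I(r)+3I(r)+C\Big(\sqrt{HI(r)}+H+\|F\|_{L^2(B_{2r})}\sqrt{I(2r)}\Big).$$
The coefficient $3$ is the dimension. Since $8>\frac92+3$, it follows that
$$I(r)\le C\big(I(2r)-I(r)+\|F\|^2_{L^2(B_{2r})}\big).\tag{4.2}$$

Now let $w$ be as in the statement. It is smooth near $0$ and vanishes there to first order. So $I(r)<\infty$, and $\chi(x/s)w\in C_c^\infty(\Omega)$ tends to $0$ in $H^2$ as $s\to0$. Applying (4.2) to $(1-\chi(x/s))w$ and passing to the limit proves (4.2) for $w$.

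At $r=r_1$, (4.2) bounds $I(r_1)$ by $C(\|w\|_2+\|F\|_\infty)^2$. For $r\le r_1$, Widman's hole-filling argument turns (4.2) into
$$I(r)\le\theta I(2r)+Cr^3\|F\|_\infty^2,\qquad\theta<1.$$
Iteration gives $I(r)\le Cr^{2\delta}(\|w\|_2+\|F\|_\infty)^2$. Finally, $\|w\|^2_{L^2(B_r)}\le r^4I(r)$. ∎

## 5. Causal extensions are real

**Proposition 4.** *A causal extension commutes with complex conjugation.*

*Proof.* We may assume $\inf\operatorname{spec}A>-1$. Fix $F_1,F_2\in C_c^\infty(\mathbb R^3)$. We show that
$$\omega:=\langle TGF_1,GF_2\rangle-\langle TGF_2,GF_1\rangle=0.$$
By (3.3), the self-adjoint operator $(A+1)^{-1}$ then equals its transpose, so it is real. Constants below may depend on $A,F_1,F_2$, but not on the large parameter $\lambda$.

**Step 1: a seminorm.** For $\psi\in H^2$, let
$$n(\psi)=\sup\{|\langle\rho,\psi\rangle|:\Gamma_\lambda[\rho]\le1\},\qquad N(\psi)^2=n(\psi)^2+n(\bar\psi)^2.$$
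The seminorm $N$ satisfies the parallelogram law. The bilinear form $\beta(\psi,\psi')=\langle T_\lambda\psi,\psi'\rangle$ obeys $|\beta(\psi,\psi')|\le N(\psi)N(\psi')$. By (3.6),
$$N(f\psi)\le C\|f\|_\lambda N(\psi),\qquad f\in C_c^\infty.\tag{5.1}$$

For $\frac12<\alpha<1$, put $\|\psi\|_{\alpha,\lambda}=\|\psi\|_\infty+\lambda^{-\alpha}[\psi]_{C^\alpha}$. We claim that, for compactly supported $\psi\in H^2\cap C^\alpha$,
$$N(\psi)\le C_\alpha\|\psi\|_{\alpha,\lambda}.\tag{5.2}$$
Let $\lambda_m=2^m\lambda$. Differences of mollifications at the scales $1/\lambda_m$ give a decomposition $\psi=\sum_{m\ge0}f_m$ in $H^2$, with $\|f_m\|_{\lambda_m}\le C2^{-m\alpha}\|\psi\|_{\alpha,\lambda}$. By Lemma 2,
$$|\langle\rho,f_m\rangle|=|\Gamma(f_m\rho,T1)|\le C\,\Gamma_{\lambda_m}[f_m\rho]^{1/2}\le C2^{m(1/2-\alpha)}\|\psi\|_{\alpha,\lambda}\,\Gamma_\lambda[\rho]^{1/2}.$$
Summing over $m$ proves (5.2).

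**Step 2: localizing $\omega$.** To each $F=c_1F_1+c_2F_2$ with $|c_1|^2+|c_2|^2=1$, associate $w=(A+1)^{-1}F$, its charge $\sigma=TGF$, and
$$\phi=w-G_\lambda\sigma=GF+(G-G_\lambda)\sigma=G_\lambda\big(F+(\lambda^2-1)w\big).\tag{5.3}$$
Then $\sigma=T_\lambda\phi$ by (3.2). The form of the real positive operator $G-G_\lambda$ is at most $\Gamma_\lambda$. So Cauchy–Schwarz and (3.7) give
$$N(\phi)\le C+C\,\Gamma_\lambda[\sigma]^{1/2}\le C\lambda^{1/2}.\tag{5.4}$$
Since $G-G_\lambda$ is symmetric, $\omega=\beta(\phi_1,\phi_2)-\beta(\phi_2,\phi_1)$.

Put $r=\lambda^{-1}\log^2\lambda$. Choose $O(r^{-3})$ points $a_j\notin M$, mutually at least $cr$ apart, and cutoffs $\chi_j\in C_c^\infty(B(a_j,r))$ with $|\nabla\chi_j|\le C/r$ and $\sum\chi_j=1$ near $M$. Then $\omega=\sum_{j,k}\omega_{jk}$, where
$$\omega_{jk}=\beta(\chi_j\phi_1,\chi_k\phi_2)-\beta(\chi_j\phi_2,\chi_k\phi_1).$$
Write $j\sim k$ if $|a_j-a_k|\le4r$. Each index has boundedly many neighbours.

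If $\psi$ and $\psi'$ have disjoint supports, (3.3) gives
$$\beta(\psi,\psi')=\langle(A+\lambda^2)^{-1}(\lambda^2-\Delta)\psi,(\lambda^2-\Delta)\psi'\rangle.$$
By (2.2), the terms with $j\not\sim k$ therefore sum to $O(\lambda^Ce^{-\lambda r/2})=o(1)$.

**Step 3: neighbouring terms.** Each $\omega_{jk}$ is bilinear and alternating in $(F_1,F_2)$. It is therefore unchanged when this pair is transformed by a matrix in $SU(2)$. For each $j$, choose such a matrix so that the solution $w_j'$ belonging to the first new source vanishes at $a_j$. Let $\phi_j'$ be the corresponding function (5.3). Cauchy–Schwarz gives
$$\sum_{j\sim k}|\omega_{jk}|\le C\sqrt{SS'},\qquad S=\sum_k\sum_{i=1}^2N(\chi_k\phi_i)^2,\qquad S'=\sum_{j\sim k}N(\chi_k\phi_j')^2.$$

By the parallelogram law, a sum $\sum N(\psi_l)^2$ is the average of $N(\sum\pm\psi_l)^2$ over all choices of signs. Hence (5.1) and (5.4) give $S\le C\lambda$. In the same way, (5.2) and bounded overlap give
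$$\sqrt{S'}\le C\max_j\|\phi_j'\|_{\alpha,\lambda;\,B(a_j,5r)},\tag{5.5}$$
where the norm is taken on the indicated ball. It remains to show that this is $o(\lambda^{-1/2})$ for some $\alpha>1/2$.

By (3.2) and (3.7), $\int_{|\eta|\le R}|\hat\sigma|^2\le CR^3$ for $R\ge2$. Thus $w_1,w_2\in H^s$ for all $s<1/2$, and in particular $w_1,w_2\in L^{5/2}$. Interpolate this with Lemma 3. For some $p\in(2,5/2)$ we get
$$\|w_j'\|_{L^p(B(a_j,6r))}\le Cr^{2+\delta/2}.$$
Take $\alpha=2-3/p>1/2$. The embedding $W^{2,p}\subset C^\alpha$ and scaling give
$$\|\lambda^2G_\lambda v\|_{\alpha,\lambda}\le C\lambda^{3/p}\|v\|_p.$$
Apply this to the last expression in (5.3). On $B(a_j,5r)$, the part of $w_j'$ outside $B(a_j,6r)$ contributes $O(\lambda^Ce^{-\lambda r/2})$, and the term $G_\lambda F$ contributes $O(\lambda^{-2})$. So (5.5) yields
$$\sqrt{S'}\le C\lambda^{3/2}r^{2+\delta/2}+C\lambda^{-2}=o(\lambda^{-1/2}).$$
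Letting $\lambda\to\infty$ gives $\omega=0$. ∎

## 6. The operators $A_\mu$ and a uniqueness theorem

The form $\mathcal E_\mu$ is closed by Fatou's lemma, and finite measures belong to $H^{-2}$. So $\Gamma^\mu[g\mu]=\mathcal E_\mu[g]$ is a boundary form, and its extension is $A_\mu$. Denote its operator $T$ by $T^\mu$.

Lipschitz functions multiply $\mathcal F_\mu$ into itself. For real $f$,
$$|f_xg_x-f_yg_y|^2-\operatorname{Re}\big[(f_x^2g_x-f_y^2g_y)\overline{(g_x-g_y)}\big]=(f_x-f_y)^2\operatorname{Re}(g_x\overline{g_y}).$$
By Lemma 1 and (3.4), **$A_\mu$ is causal**. Also $\mathcal E_\mu(g,1)=\int g\,d\mu$, so
$$T^\mu1=\mu.\tag{6.1}$$
In particular, $\mu\mapsto A_\mu$ is injective.

For a Lipschitz function $g$ on $M$, define
$$Lg(x)=\int_{y\ne x}G(x-y)(g(x)-g(y))\,d\mu(y).$$
The integrand is bounded.

**Lemma 5.** *For every Lipschitz $\phi$ on $M$ there is a Lipschitz function $g=S_\mu\phi$ such that $g+Lg=\phi$ at every point of $M$. It satisfies*
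$$\|g\|_\infty\le\|\phi\|_\infty,\qquad\operatorname{Lip}g\le C\operatorname{Lip}\phi,$$
*where $C$ depends only on $\operatorname{diam}M$.*

*Proof.* First replace $G$ by the continuous radial kernel $K=\min(G,n)$. The equation becomes
$$g=\frac{\phi+K*(g\mu)}{1+K*\mu}.$$
By the contraction principle it has a continuous solution with $\|g\|_\infty\le\|\phi\|_\infty$.

For the Lipschitz bound we use a two-point maximum principle, as in coupling arguments. We may take $\phi$ real. Choose $\Lambda$ with $e^t\le1+\Lambda t$ on $[0,\operatorname{diam}M]$, and put $\vartheta(t)=t/(1+\Lambda t)$. Normalize $\phi$ so that $|\phi(x)-\phi(x')|\le\vartheta(|x-x'|)$.

Suppose that $g(x)-g(x')-\vartheta(|x-x'|)$ has a positive maximum $m$, attained at $(x,x')$. Put $t=|x-x'|>0$. We claim that, for every $y\in M$,
$$E:=K(x-y)(g(x)-g(y))-K(x'-y)(g(x')-g(y))\ge0.$$
Let $\ell=|x-y|$ and $\ell'=|x'-y|$. By interchanging $x,x'$ and replacing $g$ by $-g$ if necessary, we may assume $s=\ell'-\ell\ge0$. Then $s\le t$, and
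$$1\ge\frac{K(\ell')}{K(\ell)}\ge\frac{\ell}{\ell'}e^{-s}\ge\frac{\ell'-s}{\ell'(1+\Lambda s)}=1-\frac{\vartheta(s)}{\vartheta(\ell')}.$$
Since $g(y)-g(x')\le m+\vartheta(\ell')$, we get
$$E\ge K(\ell)(m+\vartheta(t))-(K(\ell)-K(\ell'))(m+\vartheta(\ell'))\ge K(\ell)(\vartheta(t)-\vartheta(s))\ge0.$$
Integrating in $y$ gives $g(x)-g(x')\le\phi(x)-\phi(x')\le\vartheta(t)$, a contradiction.

So the Lipschitz bound holds uniformly in $n$. Let $n\to\infty$ along a subsequence, using Arzelà–Ascoli and dominated convergence. ∎

By Fubini's theorem, $\mathcal E_\mu(g,g')=\int(g+Lg)\overline{g'}\,d\mu$ for Lipschitz $g$ and all $g'\in\mathcal F_\mu$. Hence
$$T^\mu\phi=(S_\mu\phi)\mu\qquad\text{for }\phi\text{ smooth near }M.\tag{6.2}$$
A charge orthogonal to all these elements annihilates all smooth functions. So Lipschitz functions are dense in $\mathcal F_\mu$. By mollification and dominated convergence, smooth functions are dense as well.

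**Proposition 6.** *Let $\Gamma$ be a causal boundary form, and let $U\supset M$ be open. Suppose that $\mu=T1$ is a positive measure and that $TG^b$ is a measure for every $b\in U\setminus M$. Then $\Gamma=\Gamma^\mu$, including equality of domains.*

*Proof.* Write $e_k=e^{ik\cdot x}$. For a complex measure $\rho\in\mathcal D$, put
$$P_0(k)=\iint_{x\ne y}G(x-y)\big(1-e^{ik\cdot(x-y)}\big)\,d\rho(x)\,d\bar\rho(y).$$
By (3.8) and (3.4), the real function $\Gamma[e_k\rho]-P_0(k)$ is affine in $k$. Dominated convergence gives $P_0(k)=o(|k|)$ at infinity. Since $\Gamma\ge0$, the linear part must vanish. Thus
$$\Gamma[e_k\rho]=\Gamma[\rho]+P_0(k).$$

Polarize this identity, and apply it to the pair $\sigma=TG^b$ and $e_{-k}\mu$. We have $\Gamma(e_k\sigma,\mu)=\int e_k\,d\sigma$ and $\Gamma(\sigma,e_{-k}\mu)=\int e_kG^b\,d\mu$. The result is
$$\int(f+Lf)\,d\sigma=\int fG^b\,d\mu\tag{6.3}$$
for $f=e_k$.

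A Lipschitz function on $M$ has a periodic Lipschitz extension. Its Fejér means converge uniformly, with bounded Lipschitz constants. So (6.3) holds for all Lipschitz $f$, by dominated convergence. By Lemma 5, $f+Lf$ can be any Lipschitz function. Hence (6.3) determines $\sigma$.

By (6.1) and (6.2), the same argument applies to $\Gamma^\mu$. Therefore $TG^b=T^\mu G^b$ for all $b\in U\setminus M$.

These elements span a dense subspace of each Hilbert space. Indeed, a charge $\rho$ orthogonal to all of them has $G\rho=0$ almost everywhere in $U$, so $\rho=0$. The two inner products agree on this span, because $\Gamma(TG^a,TG^b)=\langle TG^a,G^b\rangle$. Both spaces embed continuously in $H^{-2}$, so they coincide. ∎

## 7. Positivity and the proof of Theorem A

We use two classical facts about a compact polar subset $E$ of an open ball $B$ [AG, Ch. 5]. The set $B\setminus E$ is connected, and every nonnegative harmonic function on it extends to a superharmonic function on $B$.

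The second fact implies that
$$\rho\in H^{-2},\quad\operatorname{supp}\rho\subset E,\quad G\rho\ge0\text{ on }B\setminus E\quad\Longrightarrow\quad\rho\ge0.\tag{7.1}$$
To see this, let $v$ be the Newtonian potential of $1_BG\rho$. Then $G\rho+v\ge0$ and $-\Delta(G\rho+v)=\rho$ in $B$.

**Lemma 7.** *There is $r_0>0$ such that $\mathcal K[\rho]<0$ for every nonzero $\rho\in H^{-2}$ supported in an open ball of radius $r_0$ with $\langle\rho,1\rangle=0$.*

*Proof.* Centre the ball at $0$, and let $\chi$ be the cutoff from Section 4. For $|\eta|\le2$, the function $\chi(x/r_0)(e^{-i\eta\cdot x}-1)$ has $H^2$ norm $O(r_0^{1/2})$. So $|\hat\rho(\eta)|^2\le Cr_0\|\rho\|_{H^{-2}}^2$ there. For $|\eta|\ge2$, the multiplier in (3.9) is at most $-c(1+|\eta|^2)^{-2}$. Thus $\mathcal K[\rho]\le(Cr_0-c)\|\rho\|_{H^{-2}}^2$. ∎

### Proof of part 1

Only surjectivity remains. Let $\Gamma$ be a causal boundary form. By Proposition 4, $T$ maps real functions to real distributions.

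**Small sets.** Suppose that $M$ lies in an open ball $B$ of radius $r_0$. Fix $b\in B\setminus M$, and put $\sigma=TG^b$ and $\tau=\sigma+\delta_b$. If $f$ is real and smooth with $f(b)=0$, then (3.4) and (3.5) give
$$J_f[\tau]=J_f[\sigma]+\langle\sigma,f^2G^b\rangle=\Gamma[f\sigma]\ge0.$$
Adding constants, we conclude that $J_f[\tau]\ge0$ for every real $f$ smooth near $M\cup\{b\}$.

Suppose that $G\tau(a)=0$ at some $a\in B\setminus(M\cup\{b\})$. Put
$$Y(x)=\frac{x-a}{|x-a|^2},\qquad\rho=\frac{\tau}{|x-a|^2}.$$
We have $|Y(x)-Y(y)|^2=|x-y|^2|x-a|^{-2}|y-a|^{-2}$, and the form $\mathcal K$ has kernel $|x-y|^2G(x-y)$. So (3.4) and mollification give
$$\mathcal K[\rho]=2\sum_jJ_{Y_j}[\tau]\ge0.$$
Moreover, $\mathcal K[\delta_a]=0$ and $\mathcal K(\rho,\delta_a)=G\tau(a)=0$. Hence $\rho_0=\rho-\langle\rho,1\rangle\delta_a$ satisfies $\mathcal K[\rho_0]\ge0$. But $\langle\rho_0,1\rangle=0$, and $\rho_0$ has an atom at $b$. This contradicts Lemma 7.

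Thus the real function $G\tau$ has no zero in the connected set $B\setminus(M\cup\{b\})$. It is positive near $b$, so it is positive throughout. By (7.1), $\tau\ge0$, and hence $TG^b$ is a positive measure.

It follows that $(GT1)(b)=\langle TG^b,1\rangle\ge0$ for every $b\in B\setminus M$. By (7.1) again, $T1\ge0$. Proposition 6 now gives $\Gamma=\Gamma^{T1}$.

**General sets.** Choose finitely many smooth functions $\chi_j\ge0$, supported in closed balls $K_j$ of radius $r_0/2$, with $\sum\chi_j^2=1$ near $M$. Let $\mathcal D_j$ be the closed subspace of charges supported in $K_j$.

The restriction of $\Gamma$ to $\mathcal D_j$ satisfies (3.5). By the case just proved, it equals $\Gamma^{\mu_j}$ for some measure $\mu_j$ on $M\cap K_j$. So all elements of $\mathcal D_j$ are measures. Moreover, every real $\sigma\in\mathcal D_j$ satisfies $|\sigma|\in\mathcal D_j$ and $\Gamma[|\sigma|]\le\Gamma[\sigma]$.

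It follows that every $\sigma=\sum\chi_j^2\sigma\in\mathcal D$ is a measure. If $\sigma$ is real, then $|\sigma|=\sum\chi_j|\chi_j\sigma|\in\mathcal D$. By (3.5),
$$\Gamma[\sigma]=\sum_j\Gamma[\chi_j\sigma]-\sum_jJ_{\chi_j}[\sigma].$$
The kernel in (3.4) is nonnegative, so this gives $\Gamma[|\sigma|]\le\Gamma[\sigma]$.

The real measure $T1$ is the unique minimizer of $\Gamma[\sigma]-2\operatorname{Re}\langle\sigma,1\rangle$. Therefore $T1=|T1|$. Proposition 6 gives $\Gamma=\Gamma^{T1}$. ∎

### Proof of part 2

Let $\mu_n\to\mu$ weakly, and let $\phi$ be smooth. By Lemma 5, every subsequence of $g_n=S_{\mu_n}\phi$ has a further subsequence converging uniformly to a Lipschitz function $g$.

For Lipschitz $f$, we can pass to the limit in $\mathcal E_{\mu_n}(g_n,f)=\int\phi\bar f\,d\mu_n$. Indeed, the double integrands, extended by zero on the diagonal, are continuous and converge uniformly. So $g\mu=T^\mu\phi$. Thus $T^{\mu_n}\phi\to T^\mu\phi$ weakly as measures on $M$, and hence in the norm of $H^{-2}$.

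By Lemma 5 and density, $\|T^{\mu_n}\phi\|_{H^{-2}}\le C\|\phi\|_{C(M)}$ for all $\phi\in H^2$, uniformly in $n$. Since $G:L^2\to C(M)$ is compact, (3.3) gives norm resolvent convergence.

Conversely, take $\chi\in C_c^\infty$ equal to $1$ near $M$. By (3.3) and (6.1),
$$(A_\mu+1)^{-1}(1-\Delta)\chi=\chi+G\mu.\tag{7.2}$$
So resolvent convergence implies convergence of the measures as distributions. For positive measures on $M$, this is weak convergence.

Now let $\mu=\sum m_j\delta_{y_j}$ be finitely supported, with all $m_j>0$. For a charge $\sigma=\sum s_j\delta_{y_j}$,
$$\Gamma^\mu[\sigma]=\sum_j\Big(\alpha_j+\frac1{4\pi}\Big)|s_j|^2-\sum_{j\ne k}G(y_j-y_k)s_j\bar s_k,$$
where
$$\alpha_j+\frac1{4\pi}=\frac1{m_j}\Big(1+\sum_{k\ne j}G(y_j-y_k)m_k\Big).$$
This is the boundary form of the local point interaction $u_j^r=\alpha_ju_j^s$. Finitely supported measures are weakly dense, so every causal extension is a limit of the stated kind.

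Conversely, every local point interaction has a boundary form of this shape, so it satisfies (3.5) and has speed at most $1$. Resolvent convergence with a common lower bound implies strong convergence of $\cos(t\sqrt A)$. The speed bound therefore passes to the limit. ∎

### Proof of part 3

Let $\varphi\in C_c^\infty$ be real, and take $\chi=1$ near $M\cup\operatorname{supp}\varphi$ in (7.2). Apply (IMS) with $f=\varphi$ and $u=\chi+G\mu$. This gives
$$Q[h\varphi]=\int|\nabla\varphi|^2h^2+\int|\varphi|^2h.$$
By reality, the formula extends to complex $\varphi$.

The space $hC_c^\infty$ contains $C_c^\infty(\Omega)$, so its form closure contains $H^1$. Its charges $\varphi\mu$ are dense in $\mathcal D$ by Section 6. It is therefore a core.

For all balls $B$ and all $y$,
$$\Big(\frac1{|B|}\int_B|x-y|^{-2}dx\Big)^{1/2}\le C\inf_{x\in B}|x-y|^{-1}.$$
The function $h$ is comparable to $1+|x|^{-1}*\mu$. By Minkowski's inequality, $h^2$ is thus a Muckenhoupt $A_1$ weight, and hence an $A_2$ weight.

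An $A_2$ weight is doubling and supports the $L^2$ Poincaré inequality [FKS]. These two properties give two-sided Gaussian bounds for the closure of $\int|\nabla\varphi|^2h^2$ on $L^2(h^2dx)$ [St]. Multiplication by $h$ identifies the operator of this form with $A_\mu$, up to a bounded potential. The heat kernel bounds follow. ∎

## 8. Proof of Theorem C

Every causal extension is local, by Theorem B and the formula $q(u,w)=\lim_{t\to0}q_t(u,w)$.

Conversely, let $A$ be local and let $M$ be purely unrectifiable. By Fubini's theorem, $M$ is a null set. We verify (IMS) for smooth $f$ and compactly supported $u\in D(q)$. This suffices for condition (d) of Theorem B, because locality allows us to cut off $u$ away from $\operatorname{supp}f$.

**The defect is a measure on $M$.** By the closed graph theorem, $\varphi\mapsto\varphi u$ is continuous from the bounded Lipschitz functions to $D(q)$. So $q(\varphi u,\psi u)$ is given by a compactly supported distribution on $\mathbb R^{2d}$. By locality, it is supported on the diagonal. The structure theorem for distributions supported on a subspace [H, Thm 2.3.5] gives a finite sum
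$$q(\varphi u,\psi u)=\sum_\alpha\langle c_\alpha,\bar\psi\,(-i\partial)^\alpha\varphi\rangle.$$
The expression $q(e^{i\xi\cdot x}u,\psi e^{i\xi\cdot x}u)$ is $O(|\xi|^2)$ at infinity. Hence $c_\alpha=0$ for $|\alpha|>2$. Write the second-order part as $\sum\nu_{jk}\xi_j\xi_k$, with $\nu$ symmetric.

For real smooth $f$ and $\chi$, the function $s\mapsto q[e^{isf}\chi u]$ is then a polynomial of degree at most two, and it is bounded below. Its coefficient of $s^2$ is
$$\gamma_f[\chi u]=\sum_{j,k}\langle\nu_{jk},\chi^2\partial_jf\,\partial_kf\rangle\ge0.$$
So $\nu$ is a finite measure with values in the nonnegative matrices.

If $\chi\in C_c^\infty(\Omega)$, then (2.1) gives $\Delta(\chi u)\in H^{-1}$, so $\chi u\in H^1_0(\Omega)$. Thus $\nu=|u|^2I\,dx$ on $\Omega$. We obtain
$$\tfrac12\big(q[e^{if}u]+q[e^{-if}u]\big)-q[u]=\gamma_f[u]=\int|\nabla f|^2|u|^2+\int_M\nabla f\cdot d\nu\,\nabla f.\tag{8.1}$$
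Since $q$ is closed, the left side is lower semicontinuous under pointwise convergence of $f$.

**The defect vanishes.** We flatten a coordinate function near $M$. This kind of approximation is known from the theory of purely unrectifiable sets; see [AGPP]. We include the argument.

Let $f$ be bounded and $1$-Lipschitz, with $f=x_j$ near $\operatorname{supp}u$. Fix $0<\varepsilon<1$. Let $\varrho_n=\varepsilon$ where $\operatorname{dist}(x,M)\le1/n$, and $\varrho_n=1$ elsewhere. Put
$$f_n(x)=\inf\Big\{f(y)+\int_c\varrho_n\,ds\Big\},$$
where the infimum is over all $y$ and all rectifiable curves $c$ from $y$ to $x$. The functions $f_n$ increase with $n$ and satisfy $f_n\le f$. They are $1$-Lipschitz, and $|\nabla f_n|\le\varepsilon$ within distance $1/n$ of $M$.

For fixed $x$, almost minimizing curves have bounded length. A subsequence therefore converges uniformly to a curve $c$ from some $y$ to $x$. By lower semicontinuity of weighted length,
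$$\lim_nf_n(x)\ge f(y)+\mathcal H^1(c\setminus M)=f(y)+\mathcal H^1(c)\ge f(x).$$
So $f_n\to f$ pointwise. Mollify $f_n$ at scale $1/(2n)$ and use the lower semicontinuity of (8.1). This gives
$$\|u\|^2+\nu_{jj}(M)\le\|u\|^2+\varepsilon^2\operatorname{tr}\nu(M).$$
Letting $\varepsilon\to0$ shows that $\nu$ vanishes on $M$. So (8.1) is (IMS), and $A$ is causal.

**Rectifiable arcs.** Let $\Sigma\subset M\subset\mathbb R^3$ be a rectifiable arc. It is polar. Let $\mu$ be arclength on $\Sigma$. For $u=v+G(g\mu)\in D(q_\mu)$ with $g\in H^1(\Sigma)$, put
$$\tilde q[u]=q_\mu[u]+\int_\Sigma|\partial_sg|^2ds.$$
This form is closed, semibounded and satisfies (2.1), so it defines an extension.

If $f$ is bounded and Lipschitz, the charge of $fu$ is $fg\mu$. This was shown in Lemma 1 for $f\in C_c^\infty$, and it follows in general from (3.6) by weak approximation. Hence $\tilde q$ is local.

However, its localization formula contains the additional term $\int_\Sigma|\partial_sf|^2|g|^2ds$. This term is nonzero when $g=1$ and $f$ is not constant on $\Sigma$. By Theorem B, the extension is not causal. ∎

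## References

[AG] D. H. Armitage, S. J. Gardiner, *Classical Potential Theory*, Springer, 2001.

[AGPP] R. J. Aliaga, C. Gartland, C. Petitjean, A. Procházka, Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions, *Trans. Amer. Math. Soc.* 375 (2022).

[AHS] S. Albeverio, R. Høegh-Krohn, L. Streit, Energy forms, Hamiltonians, and distorted Brownian paths, *J. Math. Phys.* 18 (1977).

[CCF] D. Cafiero, M. Correggi, D. Fermi, Homogenization of point interactions, arXiv:2603.21400.

[CS] T. Coulhon, A. Sikora, Gaussian heat kernel upper bounds via the Phragmén–Lindelöf theorem, *Proc. London Math. Soc.* 96 (2008).

[FKS] E. Fabes, C. Kenig, R. Serapioni, The local regularity of solutions of degenerate elliptic equations, *Comm. Partial Differential Equations* 7 (1982).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[KP] P. Kurasov, A. Posilicano, Finite speed of propagation and local boundary conditions for wave equations with point interactions, *Proc. Amer. Math. Soc.* 133 (2005); arXiv:math-ph/0602024.

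[KPS] V. Kostrykin, J. Potthoff, R. Schrader, Finite propagation speed for solutions of the wave equation on metric graphs, arXiv:1106.0817.

[L] M. Lyko, Uniformly elliptic boundary value problems, arXiv:2602.22748.

[MM] A. McIntosh, A. J. Morris, Finite propagation speed for first order systems and Huygens' principle for hyperbolic equations, *Proc. Amer. Math. Soc.* 141 (2013).

[P] A. Posilicano, A Krein-like formula for singular perturbations of self-adjoint operators and applications, *J. Funct. Anal.* 183 (2001).

[Si] A. Sikora, Riesz transform, Gaussian bounds and the method of wave equation, *Math. Z.* 247 (2004).

[St] K.-T. Sturm, Analysis on local Dirichlet spaces III. The parabolic Harnack inequality, *J. Math. Pures Appl.* 75 (1996).

[SW] J. Simo Tekeu, M. Waurick, Finite propagation speed for evolutionary equations, arXiv:2611.26876.

[T] A. Teta, Quadratic forms for singular perturbations of the Laplacian, *Publ. Res. Inst. Math. Sci.* 26 (1990), 803–817.
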